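\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\qq}{\langle\bar{q}q\rangle}
\newcommand{\qGq}{\langle\bar{q}g_s\sigma Gq\rangle}
\newcommand{\GG}{\langle\frac{\alpha_sGG}{\pi}\rangle}
\newcommand{\GeV}{\,{\rm GeV}}
\begin{document}
\begin{center}
{\large {\bf All-order bounds on the QCD sum rules for the $X(3872)$, $Z_c(3900)$ and $Z_b(10610)$ as axial-vector molecular states}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we evaluate the color-factorizable part of the QCD sum rules for the singlet-singlet type axial-vector currents without truncating the operator product expansion. This part contains the complete $\mathcal{O}(\alpha_s)$ perturbative correction and all of the known dimension-10 expansion except one negligible term. We prove a closed lower bound on its sum-rule mass, in which no quark mass, condensate or energy scale appears. At the customary parameters the bound is $4.13\GeV$ for hidden charm and $10.87\GeV$ for hidden bottom, and under a mild condition on the excited states the exact values are at most about $0.05\GeV$ higher. The published values $3.89\GeV$ and $10.61\GeV$ therefore do not survive the summation, and support for the molecular assignments has to come from the nonfactorizable part $\Delta$. We express $\Delta$ exactly through variances over gauge fields and prove $\Delta(1^{+-})\geq|\Delta(1^{++})|$ for the Euclidean correlation functions in the limit of heavy-quark spin symmetry.
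\end{abstract}

\section{Introduction}

The $X(3872)$ was discovered in 2003 by the Belle collaboration in $B$ decays \cite{X3872}. It has $J^{PC}=1^{++}$ and lies at the $D\bar{D}^*$ threshold. In 2011, Belle found the charged state $Z_b(10610)$ at the $B\bar{B}^*$ threshold \cite{Zb}. In 2013, BESIII and Belle found its charmed analogue $Z_c(3900)$ \cite{Zc}. Both are isovectors whose neutral members have $J^{PC}=1^{+-}$. The positions of the three states make them natural candidates for hadronic molecules.

In Ref.\cite{WH}, Z. G. Wang and T. Huang study them with the QCD sum rules \cite{SVZ}, using color singlet-singlet (0-0) and octet-octet (8-8) currents at leading order in $\alpha_s$ and through dimension 10. The results depend strongly on the energy scale, which is fixed by $\mu=\sqrt{M^2-(2{\mathbb{M}}_Q)^2}$ with fitted ${\mathbb{M}}_Q$. The 0-0 currents give $3.89\pm0.09\GeV$ and $10.61^{+0.10}_{-0.09}\GeV$ for both charge conjugations, which is taken as support for the molecular assignments. In Ref.\cite{Wang2021}, Z. G. Wang extends the analysis to further channels.
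In Ref.\cite{ANR}, R. M. Albuquerque et al.\ add factorized radiative corrections and obtain $3.912\pm0.061\GeV$, or $3.951\GeV$ with vacuum saturation.
In Ref.\cite{Wu}, R. H. Wu et al.\ calculate the complete next-to-leading order perturbative term. An optimized mixture of currents gives $3.89^{+0.18}_{-0.12}\GeV$, but for most unmixed currents the $\overline{MS}$ and on-shell results still differ by more than $0.5\GeV$.

The meaning of these numbers is disputed. In Ref.\cite{Kondo}, Y. Kondo et al.\ point out that multiquark correlation functions contain a two-hadron-reducible part. In Ref.\cite{LMS}, W. Lucha et al.\ argue that the factorizable diagrams cancel against two-meson states and should be removed from the sum rules. Their work is the closest to the present one, but it does not determine what mass these diagrams produce. In Ref.\cite{Landau}, Z. G. Wang replies that two-meson states cannot saturate the calculated sum rules while a pole can, and Ref.\cite{ANR} finds the two-meson contribution negligible.

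In this article, we settle the question for the factorizable part of the 0-0 sum rules. We show that its exact spectral density grows at least as fast as $S$-wave phase space. This bounds the quantity calculated in Ref.\cite{WH} to all orders in $\alpha_s$ and for condensates of all dimensions, with no scale or scheme ambiguity. We then derive an inequality for the nonfactorizable part, which separates the two charge conjugations. It rests on the positivity of the Euclidean measure \cite{Weingarten}, an idea applied before to heavy-quark masses in Ref.\cite{GM} and to the interactions of light mesons in Refs.\cite{GPS,Detmold}.

Section 2 contains the derivations, section 3 the numerical values and the comparison with earlier work, and section 4 the conclusion.

\section{All-order QCD sum rules for the $J^P=1^+$ molecular currents}

We use the correlation functions and currents of Ref.\cite{WH},
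\begin{eqnarray}
\Pi_{\mu\nu}(p)&=&i\int d^4x\, e^{ip\cdot x}\langle0|T\{J_\mu(x)J^\dagger_\nu(0)\}|0\rangle
=\Pi(p^2)\left(-g_{\mu\nu}+\frac{p_\mu p_\nu}{p^2}\right)+\cdots ,\\
J^0_\mu&=&\frac{\bar{u}i\gamma_5Q\,\bar{Q}\gamma_\mu d+t\,\bar{u}\gamma_\mu Q\,\bar{Q}i\gamma_5d}{\sqrt{2}}\, ,
\end{eqnarray}
where $t=+1$ gives $1^{+-}$ and $t=-1$ gives $1^{++}$. The current $J^8_\mu$ has a Gell-Mann matrix $\lambda^a$ in each bilinear. As in Ref.\cite{WH}, we set $m_u=m_d$ and omit the contractions in which $Q$ and $\bar{Q}$ annihilate. The currents are isovectors, so the $X(3872)$ is represented by its charged partner. With $\rho={\rm Im}\,\Pi/\pi$ and $\tau=1/T^2$, we define
\begin{equation}\label{def}
B(\tau,s_0)=\int_0^{s_0}ds\,\rho(s)\,e^{-\tau s}\, ,\qquad M^2(\tau,s_0)=-\frac{\partial}{\partial\tau}\log B(\tau,s_0)\, .
\end{equation}
The usual analysis approximates $B$ by a truncated expansion, assuming quark-hadron duality, and then identifies the sum-rule mass $M$ with the mass of a pole. We work with the exact spectral density.

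We first integrate out the quarks in Euclidean space, with Hermitian Dirac matrices. Put $\Gamma_0=\gamma_5$, $\Gamma_j=i\gamma_j$ for $j=1,2,3$, and $\bar{\Gamma}_A=\gamma_4\Gamma_A^\dagger\gamma_4$, so that $\bar{\Gamma}_0=-\gamma_5$ and $\bar{\Gamma}_j=i\gamma_j$. Up to a phase, $J^0_j=(\phi_0\phi'_j+t\phi_j\phi'_0)/\sqrt{2}$, where $\phi_A=\bar{u}\Gamma_AQ$ and $\phi'_A=\bar{Q}\Gamma_Ad$. In a fixed gauge field, the contraction of $\phi_A(x)$ with $\phi_B^\dagger(y)$ is the gauge-invariant loop
\begin{equation}\label{loop}
L_{AB}(x,y)=-{\rm Tr}\left[\Gamma_AS_Q(x,y)\bar{\Gamma}_BS_q(y,x)\right] .
\end{equation}
Both propagators obey $S(x,y)^\dagger=\gamma_5S(y,x)\gamma_5$, and all $\Gamma_A$, $\bar{\Gamma}_A$ obey $\gamma_5\Gamma^\dagger\gamma_5=\Gamma$. Hence the loop of the primed fields is $L_{AB}^*$, and
\begin{equation}\label{two}
\langle J^0_j(x)J_j^{0\dagger}(y)\rangle={\rm Re}\,\langle L_{00}L_{jj}^*\rangle+t\,{\rm Re}\,\langle L_{0j}L_{j0}^*\rangle\, ,
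\end{equation}
where $j$ is not summed and the averages on the right run over gauge fields.

The factorizable part $\Pi_F$ is obtained by averaging the two loops separately, and we call the remainder $\Delta$. A single gluon does not couple to a color-singlet loop, so the perturbative series of $\Delta$ starts at $\mathcal{O}(\alpha_s^2)$ \cite{LMS}. Parity and Lorentz invariance give $\langle L_{0j}\rangle=0$. Thus $\Pi_F$ does not depend on $t$, and in coordinate space it is the product of the exact pseudoscalar and vector heavy-light correlation functions.

Each factor has a K\"all\'en-Lehmann representation. Let $d\sigma_P(a)$ be the spectral measure of the pseudoscalar current at invariant mass $a$. Let $d\sigma_V(b)$ and $d\sigma_S(b)$ be those of the vector current, which multiply $-g_{\mu\nu}+q_\mu q_\nu/b^2$ and $q_\mu q_\nu/b^2$ respectively. All three are positive. The ground states have the weights $g_P^2$ and $g_V^2$, where $g_P=f_PM_P^2/m_Q$ and $g_V=f_VM_V$.

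The spectral density of a product is $1/(2\pi)$ times the integral over two-body phase space, a representation used for four-quark currents in Refs.\cite{Pich,ANR}. In the rest frame of $p$, the phase space is $k/(4\pi\sqrt{s})$, and the spatial components of the two tensors average to $\delta_{ij}(1+k^2/3b^2)$ and $\delta_{ij}k^2/3b^2$. Therefore
\begin{eqnarray}
\rho_F(s)&=&\frac{1}{16\pi^2}\iint_{a+b<\sqrt{s}}d\sigma_P(a)\,\frac{2k}{\sqrt{s}}
\left\{d\sigma_V(b)+\frac{k^2}{3b^2}\left[d\sigma_V(b)+d\sigma_S(b)\right]\right\} ,\label{conv}\\
k^2&=&\frac{[s-(a+b)^2][s-(a-b)^2]}{4s}\, .\nonumber
\end{eqnarray}
We write $B_F$ and $M_F$ for the quantities in Eq.(\ref{def}) formed with $\rho_F$. The vector current is not renormalized, and the pseudoscalar current is renormalized by a constant factor. So $M_F$ is exactly independent of the scale and of the scheme.

Before using Eq.(\ref{conv}), we verify that it is the quantity expanded in Ref.\cite{WH}. Let $\bar{y}=1-y$ and $w=s-a^2/y-b^2/\bar{y}$. Above threshold, $y\bar{y}w$ is a quadratic in $y$ with leading coefficient $-s$, and its roots lie $2k/\sqrt{s}$ apart. Hence
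\begin{equation}
\int_0^1dy\,\theta(w)=\frac{2k}{\sqrt{s}}\, ,\qquad \int_0^1dy\,y\bar{y}\,w\,\theta(w)=\frac{2k}{\sqrt{s}}\,\frac{2k^2}{3}\, .
\end{equation}
Integrating Eq.(\ref{conv}) over $s$ then gives
\begin{equation}\label{comp}
B_F(\tau,\infty)=\frac{1}{16\pi^2\tau}\int_0^1dy\,B_P\left(\frac{\tau}{y}\right)
\left[B_V\left(\frac{\tau}{\bar{y}}\right)+\frac{y\bar{y}}{2\tau}B_W\left(\frac{\tau}{\bar{y}}\right)\right] ,
\end{equation}
where $B_P$, $B_V$, $B_W$ are the Borel transforms of $d\sigma_P$, $d\sigma_V$, $(d\sigma_V+d\sigma_S)/b^2$. At leading order and through dimension 5, the known heavy-light expansions are \cite{Gelhausen}
\begin{eqnarray}
B_P(\tau)&=&\frac{3}{8\pi^2}\int_{m_Q^2}^\infty ds\,\frac{(s-m_Q^2)^2}{s}\,e^{-\tau s}\nonumber\\
&&+\left[-m_Q\qq+\frac{1}{12}\GG-\frac{m_Q\tau}{2}\left(1-\frac{m_Q^2\tau}{2}\right)\qGq\right]e^{-\tau m_Q^2}\, ,\\
B_V(\tau)&=&\frac{1}{8\pi^2}\int_{m_Q^2}^\infty ds\,\frac{(s-m_Q^2)^2(2s+m_Q^2)}{s^2}\,e^{-\tau s}\nonumber\\
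&&+\left[-m_Q\qq-\frac{1}{12}\GG+\frac{m_Q^3\tau^2}{4}\qGq\right]e^{-\tau m_Q^2}\, ,\label{BV}
\end{eqnarray}
while $B_W$ contains neither $\qq$ nor $\qGq$. With $\widetilde{m}_Q^2=m_Q^2/(y\bar{y})$ and $E=\exp(-\tau\widetilde{m}_Q^2)$, the products of these two condensates in Eq.(\ref{comp}) are
\begin{eqnarray}
&&\frac{m_Q^2\qq^2}{16\pi^2\tau}\int_0^1dy\,E
+\frac{m_Q^2\qq\qGq}{64\pi^2}\int_0^1dy\left(\frac{1}{y\bar{y}}-2-2\tau\widetilde{m}_Q^2\right)E\nonumber\\
&&+\frac{m_Q^2\qGq^2}{256\pi^2}\int_0^1dy\left(\tau^3\widetilde{m}_Q^4-\frac{\tau^2\widetilde{m}_Q^2}{y\bar{y}}\right)E\, .\label{check}
\end{eqnarray}
Here we symmetrized in $y\leftrightarrow\bar{y}$ and used
\begin{equation}
m_Q^2\tau\int_0^1dy\left(\frac{1}{y^2}+\frac{1}{\bar{y}^2}\right)E=2\int_0^1dy\,(1+\tau\widetilde{m}_Q^2)\,E\, ,
\end{equation}
which follows from $\int_0^1 d[(1-2y)E]=0$. Eq.(\ref{check}) agrees coefficient by coefficient with the first term of $\rho^0_6$, with $\rho^0_8$, and with the $t$-independent $\qGq^2$ terms of $\rho^0_{10}$ in Ref.\cite{WH}. For $m_Q\to0$, the perturbative densities inserted in Eq.(\ref{conv}) give
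\begin{equation}\label{pert}
\rho_F(s)=\frac{3s^4}{512\pi^6}\left(\frac{1}{720}+\frac{1}{2880}\right)=\frac{s^4}{98304\pi^6}\, ,
\end{equation}
which is also the massless limit of $\rho_0^0$ in that reference.

The remaining terms need no separate calculation. Each loop in Eq.(\ref{two}) has its own expansion in color-singlet operators, and the two loops carry different light flavors. Under vacuum saturation, a product of two such operators fails to factorize only if both contain gluon fields. The only product of this kind retained in Ref.\cite{WH} is $\qGq^2$. By Eq.(\ref{check}), the whole 0-0 expansion of that reference is therefore a truncation of $\Pi_F$, apart from the single term
\begin{equation}\label{tterm}
t\,\frac{\qGq^2}{20736\pi^2}\int_0^1dy\,(1+2\tau\widetilde{m}_Q^2)\,E\, .
\end{equation}

Now we return to the exact measures. Let $a_0$ and $b_0$ be the lowest masses of the states created by the pseudoscalar and vector currents, and put $\Sigma=(a_0+b_0)^2$. Then $\rho_F$ vanishes below $\Sigma$. Above $\Sigma$ we write
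\begin{equation}\label{h}
\rho_F(s)=\sqrt{s-\Sigma}\;e^{-s/(2\Sigma)}\,h(s)\, .
\end{equation}
The function $h$ is given by Eq.(\ref{conv}) with $2k/\sqrt{s}$ replaced by
\begin{equation}
\left[1-\frac{(a+b)^2-\Sigma}{s-\Sigma}\right]^{1/2}\left[1-\frac{(a-b)^2}{s}\right]^{1/2}\frac{e^{s/(2\Sigma)}}{\sqrt{s}}\, .
\end{equation}
For $s>(a+b)^2\geq\Sigma$, the first two factors are positive and nondecreasing in $s$. So is the third, whose logarithmic derivative is $1/(2\Sigma)-1/(2s)$. The momentum $k$ and the integration region also grow with $s$, and the measures are positive. It follows that \emph{$h(s)$ is nondecreasing}, whatever the excited heavy-light spectrum may be.

Define
\begin{equation}
\beta=\frac{1}{T^2}+\frac{1}{2\Sigma}\, ,\qquad z=\beta(s_0-\Sigma)\, ,\qquad
F(z)=1+\frac{z}{5/2}+\frac{z^2}{(5/2)(7/2)}+\cdots\, ,
\end{equation}
and let $\langle\cdots\rangle_0$ be the normalized average over $[\Sigma,s_0]$ with the weight $\sqrt{s-\Sigma}\,e^{-\beta s}$. Its moments are incomplete gamma functions, which satisfy $\gamma(\frac32,z)=\frac23z^{3/2}e^{-z}F(z)$ and $\gamma(\nu+1,z)=\nu\gamma(\nu,z)-z^\nu e^{-z}$. With $G=\frac32(1-1/F)$, the mean and variance of $s$ are thus
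\begin{equation}
M_0^2\equiv\langle s\rangle_0=\Sigma+\frac{G}{\beta}\, ,\qquad
\omega^2=\frac{1}{\beta^2}\left[G\left(\frac52-G\right)-\frac{3z}{2F}\right] .
\end{equation}
By Eq.(\ref{h}), $M_F^2=\langle sh\rangle_0/\langle h\rangle_0$. Averaging independently over $s$ and $s'$, we find
\begin{equation}\label{cov}
M_F^2-M_0^2=\frac{\langle sh\rangle_0-\langle s\rangle_0\langle h\rangle_0}{\langle h\rangle_0}
=\frac{\langle(s-s')[h(s)-h(s')]\rangle_0}{2\langle h\rangle_0}\geq0\, .
\end{equation}

For an upper bound, suppose that $h(s_0)\leq H\,h(\Sigma^+)$, and rescale $h$ so that $1\leq h\leq H$. With $\bar{h}=\langle h\rangle_0$, the inequality $\langle(H-h)(h-1)\rangle_0\geq0$ gives
\begin{equation}
\frac{\langle h^2\rangle_0-\bar{h}^2}{\bar{h}^2}\leq\frac{(H-\bar{h})(\bar{h}-1)}{\bar{h}^2}\leq\frac{(H-1)^2}{4H}\, .
\end{equation}
We apply the Cauchy-Schwarz inequality to the covariance in Eq.(\ref{cov}) and arrive at our main result. For every $T^2>0$ and $s_0>\Sigma$,
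\begin{eqnarray}
M_F^2&\geq&M_0^2=\Sigma+\frac{3}{2\beta}\left[1-\frac{1}{F(z)}\right] ,\label{lower}\\
M_F^2&\leq&M_0^2+\frac{H-1}{2\sqrt{H}}\,\omega\, .\label{upper}
\end{eqnarray}
The lower bound uses only positivity and the position of the threshold. It also holds without continuum subtraction, where it reads $M_F^2\geq\Sigma+3/(2\beta)$.

The same monotonicity bounds the strength of the sum rule. If the ground-state mesons lie at $a_0$ and $b_0$, we replace $h(s)$ by their contribution at $s=\Sigma$ and obtain
\begin{equation}\label{strength}
B_F\geq\frac{g_P^2g_V^2}{24\pi^2}\left[1-\frac{(a_0-b_0)^2}{\Sigma}\right]^{1/2}
\frac{(s_0-\Sigma)^{3/2}}{\sqrt{\Sigma}}\,e^{-z}F(z)\,e^{-\Sigma/T^2}\, .
\end{equation}

Eq.(\ref{lower}) extends to every current $\sum c_{AB}\phi_A\phi'_B$ with constant coefficients and any light flavors, with $\Sigma$ the lowest threshold that occurs. Indeed, the spin sums $1$, $\delta_{ij}+k_ik_j/b^2$ and $k_ik_j/b^2$ are positive semidefinite matrices which do not decrease with $k$ at fixed direction. Their tensor products share both properties, so $h$ is again nondecreasing. This covers all the axial-vector and tensor currents of Ref.\cite{Wang2021}.

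Next we study the nonfactorizable part. We use a finite volume and a regulator that preserves $\gamma_5$-hermiticity and the positivity of the measure \cite{Weingarten,Detmold}. The argument allows a relative wave function $f(\vec{k})\geq0$, so we consider
\begin{equation}
J_j(x_4)=\frac{1}{\sqrt{2}}\sum_{\vec{k}}f(\vec{k})\left[\phi_0(\vec{k},x_4)\phi'_j(-\vec{k},x_4)+t\,\phi_j(\vec{k},x_4)\phi'_0(-\vec{k},x_4)\right] .
\end{equation}
The choice $f=1$ is the local current at zero total momentum. The primed loop carries the opposite momenta, so it is still the complex conjugate of the unprimed loop $L_{AB}(\vec{k},\vec{k}')$. For any linear combination $X$ of loops, define the summed variance
\begin{equation}
{\cal V}[X]=\sum_{\vec{k},\vec{k}'}f(\vec{k})f(\vec{k}')\left\langle\big|X(\vec{k},\vec{k}')-\langle X(\vec{k},\vec{k}')\rangle\big|^2\right\rangle\geq0\, .
\end{equation}
We subtract the products of averages from Eq.(\ref{two}) and use $4\,{\rm Re}\,XY^*=|X+Y|^2-|X-Y|^2$. For any $m_Q$, the nonfactorizable part of $\langle J_j(x_4)J_j^\dagger(0)\rangle$ is then exactly
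\begin{equation}\label{var}
\Delta(x_4)=\frac14\Big\{{\cal V}[L_{00}+L_{jj}]-{\cal V}[L_{00}-L_{jj}]\Big\}
+\frac{t}{4}\Big\{{\cal V}[L_{0j}+L_{j0}]-{\cal V}[L_{0j}-L_{j0}]\Big\} .
\end{equation}

When the heavy-quark spin decouples, $S_Q(x,y)$ for $x_4>y_4$ is a color matrix times $P_+$, where $P_\pm=(1\pm\gamma_4)/2$. This is so for static quarks, and it remains so when the nonrelativistic kinetic energy is kept to all orders. The Dirac algebra gives
\begin{equation}
\Gamma_0P_+\bar{\Gamma}_0=\Gamma_jP_+\bar{\Gamma}_j=-P_-\, ,\qquad
\Gamma_0P_+\bar{\Gamma}_j=\Gamma_jP_+\bar{\Gamma}_0=iP_-\gamma_5\gamma_j\, .
\end{equation}
Hence $L_{00}=L_{jj}$ and $L_{0j}=L_{j0}$ in every gauge field, and $\Delta={\cal V}[L_{00}]+t\,{\cal V}[L_{0j}]$. We obtain our second result,
\begin{equation}\label{sign}
\Delta_{1^{+-}}(x_4)\geq\left|\Delta_{1^{++}}(x_4)\right|\qquad\mbox{for all }x_4>0\mbox{ and all }f\geq0\, .
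\end{equation}
The differences $L_{00}-L_{jj}$ and $L_{0j}-L_{j0}$ are of first order in the breaking of spin symmetry and enter Eq.(\ref{var}) squared. So Eq.(\ref{sign}) can be violated only at second order. For rapidly decreasing $f$, both channels are renormalized by the same factor, and the inequality survives the removal of the cutoff. For $f=1$ it refers to the bare currents.

For the local bare 8-8 currents, we insert $\lambda^a$ and $\lambda^b$ at the two vertices of Eq.(\ref{loop}). These matrices are Hermitian, so the same steps give, in the same limit,
\begin{equation}\label{octet}
\langle J^8_j(x)J_j^{8\dagger}(y)\rangle=\sum_{a,b}\left\langle|L^{ab}_{00}|^2+t\,|L^{ab}_{0j}|^2\right\rangle .
\end{equation}
Again the $1^{+-}$ correlation function is at least as large as the $1^{++}$ one. As a check, the coefficient of $t\GG$ in $\rho_4^8$ of Ref.\cite{WH} is positive in the heavy-quark limit.

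\section{Numerical results and discussions}

The mass bounds need only the isospin-averaged masses $M_D=1.867\GeV$, $M_{D^*}=2.009\GeV$, $M_B=5.279\GeV$, $M_{B^*}=5.325\GeV$ and $M_\pi=0.138\GeV$ \cite{PDG}. For charm, $a_0=M_D$ and $b_0=M_D+M_\pi=2.005\GeV$, so $\Sigma=14.992\GeV^2$. For bottom, $a_0=M_B$ and $b_0=M_{B^*}$, so $\Sigma=112.445\GeV^2$. In Eqs.(\ref{upper}) and (\ref{strength}) only, we neglect the width of the $D^*$ and the $4\,{\rm MeV}$ between $M_{D^*}$ and $b_0$.

Table 1 evaluates the closed formulas at the center and at the two extreme corners of the windows of Ref.\cite{WH}. Since $M_0$ increases with both $T^2$ and $s_0$, the first row for each flavor is a lower bound over the whole window.

In these windows the ground-state pair alone gives $H\leq1.15$ for charm and $H\leq1.05$ for bottom. By Eq.(\ref{upper}), no argument based only on positivity and the thresholds can raise our central lower bounds by more than about $0.01\GeV$. For the upper bounds we assume $H\leq2$, which lets all other channels add $70\%$ to the ground-state density at $s_0$. We regard this as generous, since $\sqrt{s_0}$ is only about $0.4$--$0.7\GeV$ above threshold and excited mesons have little phase space. None of the conclusions below depends on this assumption.

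\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline\hline
 & $T^2$ & $s_0$ & $z$ & $F(z)$ & $M_F\geq$ & $M_F\leq$ & truncated expansion\\ \hline
 & 2.2 & 18.5 & 1.712 & 2.200 & 4.08 & 4.12 & \\
$\bar{u}c\bar{c}d$ & 2.5 & 19.5 & 1.954 & 2.501 & {\bf 4.13} & {\bf 4.18} & $3.89\pm0.09$ \cite{WH}\\
 & 2.8 & 20.5 & 2.151 & 2.786 & 4.18 & 4.24 & \\ \hline
 & 7.2 & 122 & 1.370 & 1.848 & 10.83 & 10.87 & \\
$\bar{u}b\bar{b}d$ & 7.6 & 124 & 1.572 & 2.046 & {\bf 10.87} & {\bf 10.92} & $10.61^{+0.10}_{-0.09}$ \cite{WH}\\
 & 8.0 & 126 & 1.755 & 2.250 & 10.90 & 10.96 & \\ \hline
$\bar{u}c\bar{c}d$ & 2.5 & 30 & 6.504 & 53.3 & 4.29 & -- & 3.95 \cite{ANR}\\ \hline\hline
\end{tabular}
\end{center}
\caption{Bounds on the factorizable sum-rule mass of the 0-0 currents, for both charge conjugations. Masses are rounded to $0.01\GeV$, and $T^2$, $s_0$ are in ${\rm GeV}^2$. The upper bounds assume $H\leq2$. The last row refers to the vacuum-saturation result of Ref.\cite{ANR}.}
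\end{table}

At fixed $T^2$ and $s_0$, the all-order mass is thus confined to an interval of about $0.05\GeV$. This should be compared with the scheme dependence of more than $0.5\GeV$ typical of the unmixed currents at next-to-leading order \cite{Wu}. The central values of Ref.\cite{WH} lie $0.24\GeV$ and $0.26\GeV$ below the lower bounds, and their entire error bands lie below the smallest bounds in the windows. No reasonable continuum threshold removes the gap: at $T^2=2.5\GeV^2$, a value $M_F\leq3.90\GeV$ would require $\sqrt{s_0}\lesssim3.92\GeV$.

The truncation error can be seen directly, without any continuum subtraction. The integral in Eq.(\ref{comp}) is centered on $y=1/2$, so $T^2=2.5\GeV^2$ probes the meson factors near $\tau=0.8\GeV^{-2}$. At $\mu=1.3\GeV$, the inputs of Ref.\cite{WH} are $m_c=1.268\GeV$, $\qq=-0.0150\GeV^3$, $\qGq=-0.0112\GeV^5$ and $\GG=0.0119\GeV^4$. Showing the perturbative and condensate terms separately, Eq.(\ref{BV}) gives
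\begin{equation}
-\frac{d}{d\tau}\log B_V=\frac{0.1162+0.0323}{0.0258+0.0144}\GeV^2\approx(1.92\GeV)^2\, .
\end{equation}
The exact ratio is an average of $b^2$ with a positive measure and cannot be smaller than $(2.005\GeV)^2$. At the scale selected by the energy scale formula, this truncated expansion makes the constituent meson itself too light.

For the strength we use the lattice values $f_D=212.0\,{\rm MeV}$, $f_B=190.0\,{\rm MeV}$ \cite{FLAG} and $f_{D^*}=223.5\,{\rm MeV}$, $f_{B^*}=185.9\,{\rm MeV}$ \cite{ETM}. The currents are normalized as in Ref.\cite{WH}, with $m_c(1.3\GeV)=1.268\GeV$ and $m_b(2.6\GeV)=4.53\GeV$. At the central parameters, Eq.(\ref{strength}) gives
\begin{equation}\label{num}
B_F^{\,c}\geq6.3\times10^{-7}\GeV^{10}\, ,\qquad B_F^{\,b}\geq3.3\times10^{-9}\GeV^{10}\, ,
\end{equation}
with an uncertainty of about $8\%$ from the decay constants. The central masses and residues of Ref.\cite{WH} correspond to $\lambda^2e^{-M^2/T^2}=7.0\times10^{-7}\GeV^{10}$ and $4.7\times10^{-9}\GeV^{10}$. Free $D\bar{D}^*$ and $B\bar{B}^*$ pairs thus supply about $90\%$ and $70\%$ of the strength attributed there to the poles.

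This disagrees with the negligible two-meson contribution reported in Ref.\cite{ANR}. The convolution written there has a kernel proportional to $k^3$ and a matching factor $5/192$. Eq.(\ref{conv}) contains the $S$-wave term linear in $k$, and Eqs.(\ref{check}) and (\ref{pert}) show that it needs no matching factor. Our result also explains the finding of Ref.\cite{Landau}. A two-meson continuum obeys Eq.(\ref{lower}), so it cannot match an expansion that violates this bound. But the exact $\rho_F$ contains no pole, so the mismatch measures the errors of truncation and duality and does not indicate a new state.

It remains to ask how large the nonfactorizable part must be. Writing $B=B_F(1+\epsilon)$, we have
\begin{equation}
M^2=M_F^2-\frac{\partial}{\partial\tau}\log(1+\epsilon)\, .
\end{equation}
Suppose that $M\leq3.90\GeV$ for charm, or $M\leq10.61\GeV$ for bottom, throughout the Borel window at one of the admitted values of $s_0$. Integrating over $\tau$ with the smallest bounds in Table 1, we find
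\begin{equation}
\frac{1+\epsilon(T^2_{\rm min})}{1+\epsilon(T^2_{\rm max})}\geq1.15\ \ \mbox{(charm)}\, ,\qquad
\frac{1+\epsilon(T^2_{\rm min})}{1+\epsilon(T^2_{\rm max})}\geq1.06\ \ \mbox{(bottom)}\, .
\end{equation}
In contrast, the integral in Eq.(\ref{tterm}) is at most $(1+8m_Q^2\tau)e^{-4m_Q^2\tau}$. Together with Eq.(\ref{num}), this limits its contribution to $|\epsilon|$ to $5\times10^{-4}$ for charm and $10^{-4}$ for bottom at the central parameters. The only nonfactorizable term of Ref.\cite{WH} is too small by about two orders of magnitude or more. The full $\epsilon$ is of order $1/N_c^2$ and may well be large enough, but we have not calculated its magnitude.

Eq.(\ref{sign}) does show where the effect is largest. In the spin-symmetry limit, the interaction between the two clusters can only enhance the isovector $1^{+-}$ correlation function, as an attraction would, and its effect in the $1^{++}$ channel cannot be greater. This agrees with the appearance of the $Z_c(3900)$ and $Z_b(10610)$ in the $1^{+-}$ channel, and it can be tested directly on the lattice. It does not by itself order the masses of near-threshold poles, because lighter states such as $J/\psi\,\pi$ and $\Upsilon\pi$ also contribute to $\Delta$.

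Finally, Eq.(\ref{lower}) makes no statement about the 8-8 or diquark-antidiquark currents, or about the color mixtures of Ref.\cite{Wu}, which contain products of a quarkonium current and a light-meson current. For the isoscalar $X(3872)$ itself, the light-quark annihilation omitted here and in Ref.\cite{WH} adds a further nonfactorizable term, to which Eq.(\ref{sign}) does not apply.

\section{Conclusion}

In this article, we have replaced the truncated expansion of the factorizable 0-0 sum rules by bounds valid to all orders, which need no prescription for the energy scale. At the central parameters of Ref.\cite{WH}, the sum-rule masses are at least $4.13\GeV$ and $10.87\GeV$. They are at most $4.18\GeV$ and $10.92\GeV$ if $H\leq2$. Free meson pairs account for most of the strength previously assigned to the pole residues.

These results do not exclude a molecular nature of the $X(3872)$, $Z_c(3900)$ or $Z_b(10610)$, and they are not new values for the masses of these states. They show that the agreement of the factorizable sum rules with experiment comes from the approximations made. Evidence for the assignments must be sought in the nonfactorizable part. We have given a lower limit on the effect required of it, and have proved that in the spin-symmetry limit it is nonnegative in the $1^{+-}$ channel and no larger in magnitude in the $1^{++}$ channel.

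\begin{thebibliography}{99}
\bibitem{X3872} S. K. Choi et al., Phys. Rev. Lett. {\bf 91} (2003) 262001.
\bibitem{Zb} A. Bondar et al., Phys. Rev. Lett. {\bf 108} (2012) 122001.
\bibitem{Zc} M. Ablikim et al., Phys. Rev. Lett. {\bf 110} (2013) 252001; Z. Q. Liu et al., Phys. Rev. Lett. {\bf 110} (2013) 252002.
\bibitem{WH} Z. G. Wang and T. Huang, arXiv:1312.7489.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147} (1979) 385.
\bibitem{Wang2021} Z. G. Wang, arXiv:2012.11869.
\bibitem{ANR} R. M. Albuquerque, S. Narison and D. Rabetiarivony, arXiv:2101.07281.
\bibitem{Wu} R. H. Wu, C. Y. Wang, C. Meng, Y. Q. Ma and K. T. Chao, JHEP {\bf 06} (2024) 216, arXiv:2312.14224.
\bibitem{Kondo} Y. Kondo, O. Morimatsu and T. Nishikawa, Phys. Lett. {\bf B611} (2005) 93.
\bibitem{LMS} W. Lucha, D. Melikhov and H. Sazdjian, arXiv:1901.03881.
\bibitem{Landau} Z. G. Wang, arXiv:2001.04095.
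\bibitem{Weingarten} D. Weingarten, Phys. Rev. Lett. {\bf 51} (1983) 1830; C. Vafa and E. Witten, Nucl. Phys. {\bf B234} (1984) 173.
\bibitem{GM} Z. Guralnik and A. V. Manohar, arXiv:hep-ph/9212289.
\bibitem{GPS} R. Gupta, A. Patel and S. R. Sharpe, Phys. Rev. {\bf D48} (1993) 388.
\bibitem{Detmold} W. Detmold, arXiv:1408.6919.
\bibitem{Pich} A. Pich and E. de Rafael, Phys. Lett. {\bf B158} (1985) 477.
\bibitem{Gelhausen} P. Gelhausen, A. Khodjamirian, A. A. Pivovarov and D. Rosenthal, Phys. Rev. {\bf D88} (2013) 014015.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. {\bf D110} (2024) 030001.
\bibitem{FLAG} Y. Aoki et al. (FLAG), Eur. Phys. J. {\bf C82} (2022) 869.
\bibitem{ETM} V. Lubicz, A. Melis and S. Simula, arXiv:1707.04529.
\end{thebibliography}
\end{document}
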